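\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{thm}

\newcommand{\Trace}{\mathrm{Trace}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\kbar}{\overline{k}}

\begin{document}
\title{Rigid Local Systems, Trinomials, and Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

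\section{Introduction}

In \cite{GKT}, Guralnick, Katz and Tiep studied the rigid local system on the affine line whose Frobenius traces are, up to a Gauss sum, the sums
$$t\mapsto \sum_x \psi(x^{2q-1}+tx)\chi_2(x).$$
[The characteristic is an odd prime $p$, of which $q$ is a power; $\psi$ is an additive character and $\chi_2$ is the quadratic character.] They proved that its geometric monodromy group is $\alt(2q)$, and they found its arithmetic monodromy group. Their result is Theorem \ref{main} below. Their proof uses the theory of hypergeometric sheaves, the classification of weight multiplicity free representations, and the classification of finite simple groups to leave only $\alt(2q)$ and $\SO(2q-1)$. A third moment, computed with Deligne's estimates, then excludes $\SO(2q-1)$. They asked for a direct proof that the traces are integers.

We give a short proof of the whole theorem which uses none of these tools. Completing a square shows that the trace at $t$ is, up to an explicit sign, one less than the number of solutions of
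$$y^{2q}-2ay=t,$$
for a constant $a\neq 0$ (Theorem \ref{count}). So the traces are integers, and the monodromy groups turn out to be the Galois groups of this trinomial. The field generated by two of its roots has an explicit rational parametrization. From it we read off that the geometric Galois group is doubly transitive, and has a subgroup which fixes $q$ roots and is transitive on the others (Theorem \ref{galois}). A commutator argument then produces a $3$-cycle (Theorem \ref{group}). The arithmetic group is determined by the discriminant. Apart from the definition of the local system, we use only quadratic Gauss sums, the Chebotarev and Brauer--Nesbitt theorems, the first properties of inertia groups, and Jordan's theorem on groups containing a $3$-cycle.

The closest later work is a lemma of Sawin, published by Katz and Tiep \cite[Lemma 9.2]{KT} in their treatment of alternating monodromy groups. It identifies certain hypergeometric sheaves, geometrically and up to multiplicative translation, with the deleted permutation sheaves of the coverings defined by $x^A(1-x)^B$. The case $(A,B)=(2q-1,1)$ implies, after a Kummer pullback, that our local system is geometrically a deleted permutation sheaf, so the credit for that insight is Sawin's. Along that route one can recognize the geometric group from the list of primitive groups containing a cycle \cite{Jo}, which again rests on the classification of finite simple groups. Theorem \ref{count} is an exact version, over the given finite field, of this case of Sawin's lemma, and its proof needs no hypergeometric sheaves.

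The trinomial belongs to the family $Y^n-aY^m+X^s$, $p\mid n$, which goes back to Abhyankar \cite{Ab-Cov}. The Galois groups listed for this family in \cite[\S 11, (II)]{Ab-Line} have $m>1$, while we need $m=1$. The strategy of throwing away a root, examining inertia, and applying theorems of the type proved by Jordan and Marggraff is taken from \cite{Ab-Line}. Marggraff's theorem \cite[13.5]{Wi} treats a subgroup which is transitive on fewer than half of the points and fixes the rest, and our subgroup moves exactly half. This borderline case is covered by the theory of Jordan groups, cf.\ \cite{Ne} and \cite[\S 7.4]{DM}. We prove what we need directly, borrowing from that theory the device of a minimal intersection. We claim no priority for the Galois group of the trinomial or for the statement of Theorem \ref{group}; our contribution is the elementary proof of Theorem \ref{main}.

\section{The local systems}

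We keep the notation of \cite{GKT}. Fix an odd prime $p$, a power $q>1$ of $p$, a prime $\ell\neq p$, a finite field $k$ of characteristic $p$, and a nontrivial additive character $\psi:k\to\overline{\Q_\ell}^\times$. No relation between $q$ and $\#k$ is assumed. For a finite extension $L/k$, put $\psi_L:=\psi\circ\Trace_{L/k}$, and let $\chi_{2,L}$ be the quadratic character of $L$, with $\chi_{2,L}(0)=0$. The Gauss sum
$$g_L:=\sum_{x\in L}\psi_L(x)\chi_{2,L}(x)$$
satisfies the classical identities
\begin{equation}\label{gauss}
g_L^2=\chi_{2,L}(-1)\,\#L,\qquad \sum_{z\in L}\psi_L(cz^2)=\chi_{2,L}(c)\,g_L\quad (c\in L^\times).
\end{equation}

Let $n=2d+1\geq 3$ be prime to $p$, and let $j:\G_m\to\A^1$ be the inclusion. The Fourier transform
$$\sF(k,n,\psi):=FT_\psi(\sL_{\psi(x^n)}\otimes j_!\sL_{\chi_2(x)})$$
is lisse of rank $n$ on $\A^1/k$, cf.\ \cite[1.3 and 1.4]{Ka-NG2}. Its constant twist by $(-\chi_{2,k}((-1)^dn)g_k)^{-\deg}$ is denoted $\sG(k,n,\psi)$. For $t\in L$,
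\begin{equation}\label{trace}
\Trace(\Frob_{t,L}|\sG(k,n,\psi))=\frac{\chi_{2,L}((-1)^dn)}{g_L}\sum_{x\in L}\psi_L(x^n+tx)\chi_{2,L}(x).
\end{equation}
All we shall use about $\sG(k,n,\psi)$ is that it is lisse and has this trace function. We regard it as a representation of $\pi_1(\A^1/k)$. The groups $G_{arith}$ and $G_{geom}$ are the Zariski closures of the images of $\pi_1(\A^1/k)$ and of $\pi_1(\A^1/\kbar)$ respectively.

\section{The theorem for $n=2q-1$}

From now on $\sG:=\sG(k,2q-1,\psi)$. Here $d=q-1$ is even, so $(-1)^dn=-1$ in $k$. Let $V$ be the deleted permutation representation of $\sym(2q)$ over $\overline{\Q_\ell}$. It has dimension $2q-1$, and its character is the number of fixed points minus one.

\begin{thm}[{\cite[Theorem 3.1]{GKT}}]\label{main}
For all $p,q,\ell,k,\psi$ as above, the following hold for $\sG$.
\begin{itemize}
\item[(1)] $G_{geom}$ is $\alt(2q)$, acting by $V$.
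\item[(2a)] When $-1$ is a square in $k$, $G_{arith}$ equals $G_{geom}$.
\item[(2b)] When $-1$ is a nonsquare in $k$, $G_{arith}$ is $\sym(2q)$, acting by $V\otimes\sgn$, the irreducible representation with partition $(2,1^{2q-2})$.
\end{itemize}
\end{thm}

\begin{rmk}
In \cite{GKT}, $V$ is described as the unique irreducible representation of $\alt(2q)$ of dimension $2q-1$. For $q=3$ this is to be read up to automorphisms of $\alt(6)$, which has two such representations, interchanged by an outer automorphism.
\end{rmk}

\section{The trace function of $\sG$}

The map $x\mapsto\psi(x^q)$ is a nontrivial additive character of $k$, so it equals $x\mapsto\psi(ax)$ for a unique $a\in k^\times$. Since $\Trace_{L/k}$ is $k$-linear and commutes with $q$'th powers, we have
\begin{equation}\label{frob}
\psi_L(x^q)=\psi_L(ax)
\end{equation}
for every finite extension $L/k$ and every $x\in L$. Define
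$$f(Y):=Y^{2q}-2aY\in k[Y],\qquad N_L(t):=\#\{y\in L: f(y)=t\}.$$

\begin{thm}\label{count}
For every finite extension $L/k$ and every $t\in L$,
$$\Trace(\Frob_{t,L}|\sG)=\chi_{2,L}(-1)\,(N_L(t)-1).$$
\end{thm}

\begin{proof}
By orthogonality of characters, with the term $x=0$ moved to the left,
$$N_L(t)-1=\frac1{\#L}\sum_{x\in L^\times}\sum_{y\in L}\psi_L(tx+2axy-xy^{2q}).$$
By \eqref{frob} we may replace $2axy$ by $(2xy)^q=2x^qy^q$. As $y$ runs over $L$, so does $z:=y^q$, and
$$tx+2x^qz-xz^2=x^{2q-1}+tx-x(z-x^{q-1})^2.$$
By \eqref{gauss}, the inner sum is therefore $\psi_L(x^{2q-1}+tx)\chi_{2,L}(-x)g_L$, and
$$N_L(t)-1=\frac1{g_L}\sum_{x\in L^\times}\psi_L(x^{2q-1}+tx)\chi_{2,L}(x).$$
Now compare with \eqref{trace}.
\end{proof}

\section{Basic facts about the trinomial}

Because $f'=-2a$ is a nonzero constant, $f:\A^1\to\A^1$ is a finite \'etale covering of degree $2q$. Let $T$ be the coordinate on the target, let $E$ be a splitting field of $f(Y)-T$ over $\kbar(T)$, and let $\Omega\subset E$ be the set of its $2q$ roots. The covering corresponds to a homomorphism
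$$\rho:\pi_1(\A^1/k)\to\sym(\Omega)=\sym(2q),$$
and $\rho(\Frob_{t,L})$ has exactly $N_L(t)$ fixed points. We put
$$G:=\rho(\pi_1(\A^1/\kbar))=\Gal(E/\kbar(T)).$$

\begin{lem}\label{sign}
The character $\sgn\circ\rho$ is the character by which $\pi_1(\A^1/k)$ acts on $\sqrt{-1}\in\kbar$. In particular, $G\leq\alt(\Omega)$ and $\sgn(\rho(\Frob_{t,L}))=\chi_{2,L}(-1)$.
\end{lem}

\begin{proof}
The sign character gives the action on a square root of the discriminant of $f(Y)-T$. As $q$ is odd, this discriminant is
\[(-1)^{q(2q-1)}\prod_{y\in\Omega}f'(y)=-\bigl((2a)^q\bigr)^2.\qedhere\]
\end{proof}

We recall two standard facts, cf.\ \cite[II \S3 and IV \S2]{Se}. Let $E/K$ be a finite Galois extension of function fields in one variable over $\kbar$, and let $I$ be the inertia group of a place $v$ of $E$. [It is also the decomposition group, as $\kbar$ is algebraically closed.]
\begin{itemize}
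\item[(a)] For $z\in E$, the lengths of the orbits of $I$ on the $K$-conjugates of $z$ are the ramification indices of the places of $K(z)$ above $v|_K$.
\item[(b)] $I$ has a normal Sylow $p$-subgroup $P$. Consequently an $I$-orbit of length $p^em$, with $p\nmid m$, splits into $m$ orbits of $P$, each of length $p^e$.
\end{itemize}
[For the consequence in (b), note that these $P$-orbits have a common length, which is a power of $p$, and that their number divides $|I/P|$.]

\begin{thm}\label{galois}
The group $G$ has the following properties.
\begin{itemize}
\item[(1)] $G$ is doubly transitive on $\Omega$.
\item[(2)] Some $p$-subgroup $Q\leq G$ is transitive on a set $\Delta\subset\Omega$ of size $q$ and fixes every point outside $\Delta$.
\item[(3)] Some element of $G$ maps $\Delta$ onto $\Omega\setminus\Delta$.
\end{itemize}
\end{thm}

\begin{proof}
If $\lambda\in\kbar$ satisfies $\lambda^{2q-1}=a$, then $f(\lambda Y)=\lambda^{2q}(Y^{2q}-2Y)$. So after rescaling $Y$ and $T$ we may assume $a=1$.

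Fix $y\in\Omega$. As a function of $y$, $T=f(y)$ has a single pole, of order $2q$. Hence $[\kbar(y):\kbar(T)]=2q$, and $G$ is transitive. Let $z\neq y$ be a second root, and put
$$w:=(z^2-y^2)/2.$$
The equation $f(z)=f(y)$ says that $w^q=z-y$. Thus $w\neq0$ and $z+y=2w^{1-q}$, whence
$$y=w^{1-q}-w^q/2,\qquad z=w^{1-q}+w^q/2.$$
So $\kbar(y,z)=\kbar(w)$, and as a function of $w$, $y$ has exactly two poles, of orders $q-1$ and $q$. Hence $[\kbar(y,z):\kbar(y)]=2q-1$, and the stabilizer $G_y=\Gal(E/\kbar(y))$ is transitive on $\Omega\setminus\{y\}$. This is (1).

Let $v$ be a place of $E$ above $T=\infty$, let $I\leq G$ be its inertia group, and let $P$ be the Sylow $p$-subgroup of $I$. Then $v$ lies above $y=\infty$. Its inertia group over $\kbar(y)$ is the stabilizer $I_y$, whose Sylow $p$-subgroup is $Q:=P\cap I_y$. By (a) and the pole orders just found, $I$ is transitive on $\Omega$, while the orbits of $I_y$ on $\Omega$ have lengths $1$, $q-1$ and $q$.

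By (b) applied to $I_y$, the group $Q$ has one orbit $\Delta$ of length $q$ and fixes all other points. This is (2). By (b) applied to $I$, the group $P$ has two orbits, both of length $q$, and $I$ permutes them transitively. Since $Q\leq P$, one of them is $\Delta$. This gives (3).
\end{proof}

\section{Determination of $G_{geom}$ and $G_{arith}$ from $G$}

\begin{thm}\label{iso}
As a representation of $\pi_1(\A^1/k)$, $\sG$ is isomorphic to $(V\otimes\sgn)\circ\rho$.
\end{thm}

\begin{proof}
By Theorem \ref{count} and Lemma \ref{sign}, the two representations have the same trace at every $\Frob_{t,L}$. By Chebotarev they have the same character, so by Brauer--Nesbitt they have the same composition factors. The second one is irreducible, because $G$ is doubly transitive. Hence they are isomorphic.
\end{proof}

\begin{cor}\label{reduce}
If $G$ contains $\alt(\Omega)$, then Theorem \ref{main} holds.
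\end{cor}

\begin{proof}
The representation $V\otimes\sgn$ is faithful, since only the identity has trace $2q-1$. So Theorem \ref{iso} identifies $G_{geom}$ with $G$, and $G_{arith}$ with the image of $\rho$, both acting by $V\otimes\sgn$. By Lemma \ref{sign}, $G=\alt(\Omega)$, and the image of $\rho$ contains an odd permutation exactly when $\sqrt{-1}\notin k$.
\end{proof}

\section{Identifying the permutation group}

What remains is a statement about finite permutation groups.

\begin{thm}\label{group}
Let $G$ be any permutation group on a set $\Omega$ of size $2q$ which has properties {\rm(1)--(3)} of Theorem \ref{galois}. Then $G$ contains $\alt(\Omega)$.
\end{thm}

\begin{proof}
Call the sets $g\Delta$, for $g\in G$, \emph{halves}. By (2), for each half $X$ there is a subgroup $Q_X\leq G$ of odd order which is transitive on $X$ and fixes every other point. By (3), the complement of a half is a half. By (1), given two distinct points, some half contains the first and not the second.

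Let $b$ be the least size of a nonempty intersection of two halves. Some half separates two points of $\Delta$, so $b<q$. Since complements of halves are halves,
\begin{equation}\label{dist}
|X\setminus Z|\geq b\quad\text{for any two distinct halves }X,Z.
\end{equation}

\smallskip
(i) \emph{An element $c\neq1$ of $G$ of odd order moves more than $2b$ points.}

Take a point $\omega$ moved by $c$, and a half $X$ containing $\omega$ but not $c\omega$. Then $cX\neq X$, so by \eqref{dist} the symmetric difference $D$ of $X$ and $cX$ has at least $2b$ points. All of them are moved by $c$. The cycle of $c$ through $\omega$ meets $X$ and $cX$ in equally many points, so it meets $D$ in an even number of points. This cycle has odd length, so $c$ also moves a point outside $D$.

\smallskip
Now fix halves $X,Z$ such that $B:=X\cap Z$ has size $b$.

\smallskip
(ii) \emph{If $g$ lies in $Q_X$ or in $Q_Z$, then $gB=B$ or $gB\cap B=\emptyset$.}

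By symmetry we may take $g\in Q_X$. Then $g$ preserves $X$ and fixes $Z\setminus X$ pointwise, so $B\setminus gB=Z\setminus gZ$. By \eqref{dist}, this subset of $B$ is either empty or all of $B$.

\smallskip
(iii) \emph{We have $b=1$.}

Suppose $b>1$. Choose $g\in Q_X$ taking one point of $B$ to a different point of $B$. Since $b<q$, we can also choose $h\in Q_Z$ taking a point of $B$ outside $B$. By (ii), $gB=B$ and $hB\cap B=\emptyset$. In $\sym(\Omega)$, write $g=g_1g_2$, with $g_1\neq1$ supported in $B$ and $g_2$ supported in $X\setminus Z$. Then $g_2$ commutes with $h$, so $G$ contains
$$c:=ghg^{-1}h^{-1}=g_1\cdot hg_1^{-1}h^{-1}.$$
The two factors on the right are nontrivial, have odd order, and are supported in the disjoint sets $B$ and $hB$. So $c\neq1$ has odd order and moves at most $2b$ points, contradicting (i).

\smallskip
Thus $X\cap Z$ is a single point $\omega$. Choose $g\in Q_X$ and $h\in Q_Z$, both moving $\omega$. Their supports meet only in $\omega$, so $ghg^{-1}h^{-1}$ is the $3$-cycle $(\omega,\,g\omega,\,h\omega)$. By Jordan's theorem \cite[13.3]{Wi}, a primitive permutation group containing a $3$-cycle contains the alternating group. This applies to $G$, which is doubly transitive.
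\end{proof}

Theorems \ref{galois} and \ref{group} verify the hypothesis of Corollary \ref{reduce}, and Theorem \ref{main} follows.

\end{document}
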